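\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\lh}{{\rm lh}}
\newcommand{\id}{{\rm id}}
\newcommand{\nx}{{\rm nx}}
\newcommand{\rest}{{\restriction}}
\newcommand{\vare}{\varepsilon}
\newcommand{\gdl}{{\mathfrak d}_\lambda}
\newcommand{\bV}{{\bf V}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}

\title{Non-regular ultrafilters without least functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 03E05; Secondary 03E17, 03E35, 03E55}

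\begin{abstract}
Kanamori showed that a uniform ultrafilter on a regular cardinal $\lambda$
with no least function is $(\omega,\mu)$--regular for all $\mu<\lambda$. We
prove that, consistently, it need not be regular, although it must be when
$\lambda<\aleph_\omega$. We also answer a question of Matet and Shelah on
eventually different functions.
\end{abstract}

\maketitle

\section{Introduction}
An ultrafilter which fails to be regular tends to imitate a measure. The
first sign of this is a {\em least function}, a smallest element of the
ultrapower above all the constants. Dividing by it gives a weakly normal
ultrafilter, and such ultrafilters are central to the work of Ketonen
\cite{Ke76} and Donder \cite{Do88} deriving large cardinals from
non-regularity. For a uniform ultrafilter $D$ on a regular uncountable
cardinal $\lambda$ the following is known.
\begin{enumerate}
\item[(a)] If $D$ has no least function, then it is $(\omega,\mu)$--regular
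for every $\mu<\lambda$ (Kanamori \cite[Corollary 2.6]{Ka76}).
\item[(b)] If $D$ has no least function and $\lambda=\mu^+$, then it is
$(\mu,\lambda)$--regular (Kanamori \cite{Ka76}, building on Benda and Ketonen
\cite{BeKe74}). For $\lambda=\aleph_1$ this means that $D$ is regular.
\item[(c)] If $D$ is weakly reasonable, then it is regular (Shelah
\cite{Sh:830}). The assumption amounts to saying that no {\em
non-decreasing\/} unbounded function is least among such functions.
\end{enumerate}
These results leave open the case $\mu=\lambda$ of (a):
\begin{enumerate}
\item[(Q)] {\em Must a uniform ultrafilter on $\lambda$ with no least
function be regular?}
\end{enumerate}
Statement (a) dates from 1976 and is still the form in which the theorem is
quoted, see Lipparini \cite[Theorem 6.2]{Li08} and Usuba
\cite[Theorem 8.11]{Us25}. We know of no later progress on (Q), and we have
not traced where it was first asked in print. We show that the answer is
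consistently negative.

\begin{theorem}
\label{main}
\begin{enumerate}
\item Assume GCH and let $\lambda$ be measurable. In a forcing extension,
$\lambda$ is measurable and carries a uniform ultrafilter $D$ such that $D$
is not $(\mu,\lambda)$--regular for any $\mu<\lambda$, and no quotient $D/f$
on $\lambda$ is weakly normal. In particular $D$ is not regular and has no
least function.
\item A negative answer to (Q) is also consistent for $\lambda=2^{\aleph_0}$,
relative to a measurable cardinal, and for $\lambda=\rho^+$, relative to GCH
and a $\rho^+$--supercompact cardinal $\rho$.
\item For $\lambda=\aleph_n$, $0<n<\omega$, the answer to (Q) is positive in
ZFC.
\end{enumerate}
\end{theorem}

We use two ideas from \cite{Sh:830}. The first is the proof of (c): functions
which descend pointwise on large sets make those sets point-finite. (Related
arguments occur in \cite{Ka76} and \cite{Do88}.) In the second section we run
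this proof for arbitrary functions and find the only way in which it can
fail. The second idea is to generate an ultrafilter from filters, each given
by ultrafilters on the blocks of a partition, where a stronger filter is
obtained by summing the block ultrafilters of a weaker one. In the third
section we use this, with blocks of size $\lambda$, to make the failure
happen. The fourth section forces the required starting data.

In the fifth section we apply the first idea with no ultrafilter present.
Matet and Shelah \cite[Theorem 4.6]{MaSh} proved that $\gdl(\neq^*)=\gdl$ for
successor cardinals $\lambda=2^{<\lambda}$, and asked whether the equality
can fail at some successor cardinal; see \cite[Question 22]{BBFM}. It cannot
(Theorem \ref{evdiff}). Some remaining problems are collected at the end.
\medskip

\noindent{\bf Notation:}\quad Throughout, $\lambda$ is a regular uncountable
cardinal, and filters are proper.
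\begin{enumerate}
\item A statement about $\xi$ holds {\em mod $F$} if the set of $\xi$
satisfying it belongs to the filter $F$. A set is {\em $F$--null\/} if its
complement is in $F$, and {\em $F$--positive\/} otherwise. We write
$Y\subseteq_F X$ if $Y\setminus X$ is $F$--null, and $f<_F g$ if $f<g$ mod $F$.
\item For $f\in{}^\lambda\lambda$ we put
$D/f=\{B\subseteq\lambda:f^{-1}(B)\in D\}$.
\item If $s$ is a sequence, then $\lh(s)$ is its length and $sx$ abbreviates
$s^\frown\langle x\rangle$. Sequences are ordered by $\subseteq$, and in
forcing the larger condition is the stronger.
\end{enumerate}

\begin{definition}
Let $F$ be a filter and $D$ an ultrafilter on $\lambda$.
\begin{enumerate}
\item $f\in{}^\lambda\lambda$ is {\em $F$--unbounded\/} if for each
$\gamma<\lambda$ we have $f>\gamma$ mod $F$.
\item A $D$--unbounded $f$ is a {\em least function\/} of $D$ if no
$g<_D f$ is $D$--unbounded. If the identity is a least function, then $D$ is
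{\em weakly normal}.
\item $D$ is {\em $(\mu,\theta)$--regular\/} if there are $X_\gamma\in D$ (for
$\gamma<\theta$) such that $|\{\gamma:\xi\in X_\gamma\}|<\mu$ for every $\xi$.
It is {\em regular\/} if it is $(\omega,\lambda)$--regular.
\end{enumerate}
\end{definition}

If $f$ is a least function of $D$, then $D/f$ is weakly normal. A weakly
normal ultrafilter contains every club $C$, as one sees from the function
$\xi\mapsto\sup(C\cap\xi)$.

\section{Descending sequences of functions}
Here we refine the arguments behind (a)--(c). Theorem \ref{coinitial} tells us
what a counterexample to (Q) has to look like, and Corollary \ref{alephn}
shows that there is none below $\aleph_\omega$. In this section $D$ is a
uniform ultrafilter on $\lambda$.

\begin{lemma}
\label{finitegap}
Suppose that $D$ is not regular and $S(\xi)\subseteq\lambda$ is finite for
$\xi<\lambda$. Then for every large enough $\beta<\lambda$ there is a
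$D$--unbounded $g$ such that $S(\xi)\cap[\beta,g(\xi))=\emptyset$ for all
$\xi$.
\end{lemma}

\begin{proof}
Let $g_\beta(\xi)=\min(S(\xi)\setminus\beta)$ if this exists, and
$g_\beta(\xi)=\xi$ otherwise. If $g_\beta$ is not $D$--unbounded, then for some
$\beta'<\lambda$ the set $S(\xi)$ meets $[\beta,\beta']$ mod $D$. If this
happened for unboundedly many $\beta$, we would get $\lambda$ disjoint such
intervals $J$. The sets $\{\xi:S(\xi)\cap J\neq\emptyset\}$ would then show
that $D$ is regular.
\end{proof}

\begin{theorem}
\label{coinitial}
Suppose that $D$ has no least function and is not regular. Then there is a
$<_D$--decreasing sequence $\langle f_\vare:\vare<\lambda\rangle$ of
$D$--unbounded functions such that every $D$--unbounded function is
$<_D$--above some $f_\vare$.
\end{theorem}

\begin{proof}
We choose $D$--unbounded functions $f_\vare$, sets $A_\vare\in D$ and
increasing ordinals $\beta_\vare<\lambda$ so that
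\begin{enumerate}
\item[$(\otimes)$] if $\zeta<\vare$, $\xi\in A_\zeta\cap A_\vare$ and
$f_\zeta(\xi)\geq\beta_\vare$, then $f_\vare(\xi)<f_\zeta(\xi)$.
\end{enumerate}
At stage $\vare$ let $\beta=\sup_{\zeta<\vare}\beta_\zeta$ and
$S(\xi)=\{f_\zeta(\xi):\zeta<\vare,\ \xi\in A_\zeta\}\setminus\beta$. By
$(\otimes)$ these values decrease as $\zeta$ increases, so $S(\xi)$ is finite.
Take $\beta_\vare>\beta$ and $g$ from \ref{finitegap}, choose a $D$--unbounded
$f_\vare<_D g$, and put $A_\vare=\{\xi:f_\vare(\xi)<g(\xi)\}$. This maintains
$(\otimes)$, which implies that the sequence is $<_D$--decreasing.

Suppose that $m$ is $D$--unbounded and $m\leq f_\vare$ mod $D$ for each $\vare$.
Then the sets
$B_\vare=\{\xi\in A_\vare:\beta_\vare\leq m(\xi)\leq f_\vare(\xi)\}$ belong to
$D$. By $(\otimes)$, for each $\xi$ the sequence
$\langle f_\vare(\xi):\xi\in B_\vare\rangle$ is strictly decreasing, hence
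finite. So $D$ is regular, a contradiction.
\end{proof}

The case $\mu^+=\lambda$ of the next theorem is (b), and the counting in its
proof goes back to \cite{BeKe74} and \cite{Ka76}.

\begin{theorem}
\label{stepdown}
Suppose that $D$ has no least function and $\aleph_0\leq\mu<\lambda$. If $D$ is
$(\mu^+,\lambda)$--regular, then it is $(\mu,\lambda)$--regular.
\end{theorem}

\begin{proof}
Fix sets $S(\xi)\subseteq\lambda$ and injections $e_\xi:S(\xi)\to\mu$ such that
for each $\gamma<\lambda$ we have $\gamma\in S(\xi)$ mod $D$. For
$n\in{}^\lambda\mu$ let
\[S_n(\xi)=\{\gamma\in S(\xi):e_\xi(\gamma)\leq n(\xi)\},\]
a set of size $<\mu$. Let $n_\gamma(\xi)=e_\xi(\gamma)$, or $0$ if this is
undefined. Assume that $D$ is not $(\mu,\lambda)$--regular. Then for every $n$
there is $\gamma$ with $\gamma\notin S_n(\xi)$ mod $D$, and so $n<_D n_\gamma$.

Let $A_\eta$ (for $\eta<\lambda^+$) be unbounded subsets of $\lambda$ with
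bounded pairwise intersections. The function
$u(\xi)=\sup(S(\xi)\cap A_\eta)$ is $D$--unbounded, so there is a
$D$--unbounded $v<_D u$. Choosing a point of $S(\xi)\cap A_\eta$ above
$v(\xi)$, we get a $D$--unbounded $x_\eta$ with
$x_\eta(\xi)\in S(\xi)\cap A_\eta$ mod $D$. Apply the previous paragraph to
$n(\xi)=e_\xi(x_\eta(\xi))$. It gives $\gamma<\lambda$ such that
$x_\eta(\xi)\in S_{n_\gamma}(\xi)$ mod $D$.

One $\gamma$ serves for $\lambda$ many $\eta$. Remove bounded parts from these
$A_\eta$ to get pairwise disjoint sets $A'_\eta$. As $x_\eta$ is
$D$--unbounded, $\{\xi:S_{n_\gamma}(\xi)\cap A'_\eta\neq\emptyset\}\in D$. Each
$\xi$ lies in fewer than $\mu$ of these $\lambda$ sets, a contradiction.
\end{proof}

\begin{corollary}
\label{alephn}
For $0<n<\omega$, every uniform ultrafilter on $\aleph_n$ is regular or has a
least function.
\end{corollary}

\begin{proof}
It is $(\aleph_n,\aleph_n)$--regular. Apply \ref{stepdown} $n$ times.
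\end{proof}

\section{Tree systems}
We now construct a counterexample from a combinatorial hypothesis. In this
section $\lambda^{<\lambda}=\lambda$, $\rho\leq\lambda$ is strongly
inaccessible, and $T={}^{\lambda>}\lambda$.

\begin{definition}
\label{system}
A {\em $\rho$--complete tree system\/} on $\lambda$ consists of a filter $F$ on
$\lambda$, elements $c_\xi\in T$ (for $\xi<\lambda$) and ultrafilters $d_p$ on
$\lambda$ (for $p\in T$) such that, letting $Y_p=\{\xi:p\subseteq c_\xi\}$:
\begin{enumerate}
\item[(i)] for every $F$--positive $X$ there is $p\in T$ with
$Y_p\subseteq_F X$,
\item[(ii)] $d_p$ is $\rho$--complete and $F\cup\{Y_p\}\subseteq d_p$.
\end{enumerate}
\end{definition}

Fix such a system. By (ii) each $Y_p$ is $F$--positive. It includes the
$\lambda$ disjoint positive sets $Y_{p\beta}$, so by (i) every bounded set is
$F$--null. Also, $Y_p$ and $Y_q$ are disjoint unless $p,q$ are comparable.
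Hence in (i), if $X\subseteq Y_{p_0}$, we may take $p\supseteq p_0$.

\begin{definition}
For $p\in T$ let $\sigma_p(\xi)=c_\xi(\lh(p))$, or $0$ if this is undefined.
Let $\Sigma={}^{\omega>}T$. By induction on the length of $s\in\Sigma$ we
define $\pi_s\in{}^\lambda\lambda$ and ultrafilters $d_{s,\beta}$ (for
$\beta<\lambda$). We write $X^s=\{\beta<\lambda:X\in d_{s,\beta}\}$.
\begin{enumerate}
\item $\pi_\emptyset=\id$, and $d_{\emptyset,\beta}$ is the principal
ultrafilter at $\beta$.
\item $\pi_{sp}=\sigma_p\circ\pi_s$, and
$d_{sp,\beta}=\{X\subseteq\lambda:X^s\in d_{p\beta}\}$. Thus $d_{sp,\beta}$ is
the sum of the ultrafilters $d_{s,\gamma}$ along $d_{p\beta}$.
\end{enumerate}
Finally, $F_s=\{X\subseteq\lambda:X^s\in F\}$.
\end{definition}

\begin{observation}
\label{basic}
Let $s\in\Sigma$, $p\in T$ and $X\subseteq\lambda$.
\begin{enumerate}
\item $d_{s,\beta}$ is a $\rho$--complete ultrafilter and $\pi_s=\beta$ mod
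$d_{s,\beta}$. So $X\mapsto X^s$ is a Boolean homomorphism and
$(\pi_s^{-1}(B))^s=B$ for all $B\subseteq\lambda$.
\item If $Y_p\subseteq_F X^s$, then $X\in d_{sp,\beta}$ for every $\beta$, and
hence $X\in F_{sp}$.
\item $F_s$ is a filter and $\pi_s$ is $F_s$--unbounded. Moreover
$F_s\subseteq d_{sp,\beta}$ for all $\beta$, and $F_s\subseteq F_t$ whenever
$s\subseteq t$.
\item If $X$ is $F_s$--positive, then $X\in F_{sq}$ for some $q\in T$.
\end{enumerate}
\end{observation}

\begin{proof}
Clause (1) follows by induction on $\lh(s)$, because $\sigma_p=\beta$ on
$Y_{p\beta}\in d_{p\beta}$. Clause (2) holds since
$F\cup\{Y_p\}\subseteq d_{p\beta}$. Clause (3) follows from (1) and (2), and
clause (4) from (2) and \ref{system}(i).
\end{proof}

\begin{lemma}
\label{localgap}
Let $\aleph_0\leq\mu<\rho$, and let $S(\xi)\subseteq\lambda$ have size $\leq\mu$
for $\xi<\lambda$. Then for every $s\in\Sigma$ there are $p\in T$ and
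$\gamma<\lambda$ such that
\[S(\xi)\cap[\gamma,\pi_{sp}(\xi)]=\emptyset\quad\mbox{mod }F_{sp}.\]
\end{lemma}

\begin{proof}
For an interval $J$ put $X_J=\{\xi:S(\xi)\cap J\neq\emptyset\}$. There are
$p$ and $\gamma$ such that
\begin{enumerate}
\item[$(\oplus)$] $Y_p\cap (X_{[\gamma,\beta]})^s$ is $F$--null for every
$\beta<\lambda$.
\end{enumerate}
[Why? Otherwise we can choose an increasing continuous sequence
$\langle p_i:i\leq\mu^+\rangle$ in $T$ and disjoint bounded intervals $J_i$
(for $i<\mu^+$) with $Y_{p_{i+1}}\subseteq_F(X_{J_i})^s$. Let $p=p_{\mu^+}$. By
\ref{basic}(2) every $X_{J_i}$ belongs to $d_{sp,0}$. As $\mu^+<\rho$, some
$\xi$ lies in all of them, and then $|S(\xi)|\geq\mu^+$.]

Let $\beta<\lambda$. By $(\oplus)$ and \ref{basic}(2) we have
$S(\xi)\cap[\gamma,\beta]=\emptyset$ mod $d_{sp,\beta}$. Also
$\pi_{sp}=\beta$ mod $d_{sp,\beta}$. So the set of $\xi$ with
$S(\xi)\cap[\gamma,\pi_{sp}(\xi)]=\emptyset$ belongs to every $d_{sp,\beta}$,
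and therefore to $F_{sp}$.
\end{proof}

We cannot follow a generic branch of $\Sigma$. Instead we collect what is
decided densely in its small subtrees. This device is modelled on the
constructions of non-regular ultrafilters from dense and layered ideals, see
Laver \cite{La82} and Huberich \cite{Hu94}.

\begin{definition}
Write $T$ as the union of an increasing continuous sequence
$\langle T_\alpha:\alpha<\lambda\rangle$ of sets of size $<\lambda$, and put
$\Sigma_\alpha={}^{\omega>}T_\alpha$. Let
\[F^\alpha=\big\{X\subseteq\lambda:(\forall s\in\Sigma_\alpha)
(\exists t\in\Sigma_\alpha)(s\subseteq t\ \&\ X\in F_t)\big\}.\]
Let $F^*$ be the family of supersets of finite intersections of members of
$\bigcup_{\alpha<\lambda}F^\alpha$.
\end{definition}

\begin{theorem}
\label{gap}
\begin{enumerate}
\item $F^*$ is a filter extending $F$.
\item If $\aleph_0\leq\mu<\rho$ and $S(\xi)\subseteq\lambda$ has size $\leq\mu$
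for $\xi<\lambda$, then there are $\alpha<\lambda$ and an $F^*$--unbounded $g$
such that $S(\xi)\cap[\alpha,g(\xi)]=\emptyset$ mod $F^*$.
\item Every ultrafilter $D\supseteq F^*$ is uniform, has no least function,
and is not $(\mu,\lambda)$--regular for any $\mu<\rho$.
\item Clause (3) remains true in every ccc forcing extension.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)\quad Let $X_k\in F^{\alpha_k}$, where $\alpha_0\leq\dots\leq\alpha_n$.
Choose $t_0\subseteq\dots\subseteq t_n$ with $t_k\in\Sigma_{\alpha_k}$ and
$X_k\in F_{t_k}$. All the $X_k$ belong to $F_{t_n}$, so their intersection is
not empty. Also $F=F_\emptyset\subseteq F^\alpha$.
\medskip

\noindent(2)\quad For $s\in\Sigma$ let $p_s,\gamma_s$ be given by
\ref{localgap}. Choose $\alpha<\lambda$ such that every member of $T_\alpha$
takes its values below $\alpha$, and $p_s\in T_\alpha$, $\gamma_s\leq\alpha$
for all $s\in\Sigma_\alpha$. (Club many $\alpha$ will do.) Let $A$ be the set
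of $\subseteq$--minimal members of $\{sp_s:s\in\Sigma_\alpha\}$. For
$s\in\Sigma_\alpha$ the sequence $sp_s\in\Sigma_\alpha$ extends both $s$ and a
member of $A$. Hence
\begin{enumerate}
\item[$(\odot)$] $\bigcap_{t\in A}F_t\subseteq F^\alpha$.
\end{enumerate}

For $t=\langle p_0,\dots,p_{n-1}\rangle\in A$ let
\[Z_t=\big\{\xi:(\forall k<n)\big(\pi_{t\rest k}(\xi)\in Y_{p_k}\ \&\
\pi_{t\rest(k+1)}(\xi)\geq\alpha\big)\big\}.\]
By \ref{basic}(1--3), both demands made for $k$ hold mod $F_{t\rest(k+1)}$.
So $Z_t\in F_t$.

The sets $Z_t$ are pairwise disjoint. Indeed, suppose that
$\xi\in Z_t\cap Z_u$ for distinct $t,u\in A$. These sequences are
incomparable, so there is a first $k$ at which they have different entries,
say $p=t(k)$ and $q=u(k)$. Put
$\eta=\pi_{t\rest k}(\xi)=\pi_{u\rest k}(\xi)$. Both $p$ and $q$ are initial
segments of $c_\eta$, and by symmetry we may assume $p\subsetneq q$. Then
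\[\pi_{t\rest(k+1)}(\xi)=\sigma_p(\eta)=q(\lh(p))<\alpha,\]
contradicting $\xi\in Z_t$.

Let $g$ agree with $\pi_t$ on $Z_t$ for each $t\in A$, and be $0$ elsewhere.
For every $t\in A$ the function $g$ is $F_t$--unbounded and
$S(\xi)\cap[\alpha,g(\xi)]=\emptyset$ mod $F_t$. By $(\odot)$ the same holds
for $F^*$.
\medskip

\noindent(3)\quad $D$ is uniform because it extends $F$. Given a
$D$--unbounded $f$, apply (2) to $S(\xi)=\{f(\xi)\}$. Since $f\geq\alpha$ mod
$D$, we get a $D$--unbounded $g<_D f$. Next suppose that
$\langle X_\gamma:\gamma<\lambda\rangle$ witnesses
$(\mu,\lambda)$--regularity, and apply (2) to
$S(\xi)=\{\gamma:\xi\in X_\gamma\}$. Since $g\geq\alpha$ mod $D$, we get
$X_\alpha\notin D$, a contradiction.
\medskip

\noindent(4)\quad By the chain condition, every new $S$ as in (2) is covered
pointwise by one from the ground model. So (2) holds in the extension for the
filter generated by $F^*$, and the proof of (3) applies.
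\end{proof}

\section{Forcing a tree system}
The filter $F$ will come from the usual method of producing a saturated ideal
by a generic lifting (Kunen and Paris \cite{KuPa}). Lottery sums (Hamkins
\cite{Ha00}) let us keep the large cardinal at the same time. For the standard
facts on lifting embeddings see Cummings \cite{Cu10}. When $\lambda=\rho$,
``$\lambda$--supercompact'' just means measurable.

\begin{theorem}
\label{force}
Assume GCH. Let $\lambda\in\{\rho,\rho^+\}$, where $\rho$ is
$\lambda$--supercompact. Then there is a $\rho$--cc forcing extension in which
$\rho$ is $\lambda$--supercompact, $\lambda^{<\lambda}=\lambda$, and there is a
$\rho$--complete tree system on $\lambda$.
\end{theorem}

\begin{proof}
Let $\alpha^*=\alpha$ if $\lambda=\rho$, and $\alpha^*=\alpha^+$ if
$\lambda=\rho^+$. Let $\bbP$ be the Easton support iteration of length $\rho$
which at each inaccessible $\alpha$ uses the lottery sum $\bbQ_\alpha$ of the
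tree ${}^{\alpha^*>}\alpha^*$ and of $\alpha$ many trivial forcings. Thus stage
$\alpha$ either adds a function $b_\alpha:\alpha^*\to\alpha^*$ or selects an
ordinal $w(\alpha)<\alpha$. Put $w(\alpha)=0$ where no ordinal is selected.
The forcing $\bbP$ is $\rho$--cc and has size $\rho$. Let $G\subseteq\bbP$ be
generic. In $\bV[G]$ we have $\lambda^{<\lambda}=\lambda$ and
$2^\lambda=\lambda^+$. Let $T$ be ${}^{\lambda>}\lambda$ as computed there.
\medskip

\noindent{\sc Step 1:} {\em Lifting.}\quad In $\bV$ let $j:\bV\to M$ be the
ultrapower by a normal fine measure on $\cP_\rho(\lambda)$. Then
$|j(\rho)|=\lambda^+$ and $j(\bbP)=\bbP*\bbQ_\rho*\bbR$. As $M[G]$ is closed
under $\lambda$--sequences in $\bV[G]$, the tree in $\bbQ_\rho$ is $T$. Let $b$
be $\bbQ_\rho$--generic over $\bV[G]$. Since $\bbP*\bbQ_\rho$ is
$\lambda^+$--cc, $M[G][b]$ is closed under $\lambda$--sequences in
$\bV[G][b]$. Hence in $\bV[G][b]$ the forcing $\bbR$ is $\lambda^+$--closed, and
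only $\lambda^+$ of its maximal antichains lie in $M[G][b]$. So we find there
an $\bbR$--generic $H$ over $M[G][b]$, and $j$ lifts to
\[j_b:\bV[G]\longrightarrow M[G][b][H].\]
If $b$ merely selects an ordinal $\beta<\rho$, this lifting is defined in
$\bV[G]$. Therefore $\rho$ is $\lambda$--supercompact in $\bV[G]$.
\medskip

\noindent{\sc Step 2:} {\em The filter.}\quad Work in $\bV[G]$. We build the
system on $P=\cP_\rho(\lambda)$; as $|P|=\lambda$, it can then be copied to
$\lambda$. Let $b:\lambda\to\lambda$ be the generic for $T$, fix a $T$--name for
$H$, and put
\[F=\{X\subseteq P:\ \Vdash_T\ j[\lambda]\in j_b(X)\}.\]
This is a $\rho$--complete filter, because the critical point of $j_b$ is
$\rho$.

Enumerate $T$ as $\langle q_i:i<\lambda\rangle$. Suppose that $x\in P$,
$\alpha=x\cap\rho$ is a stage at which a function $b_\alpha$ was added, and $x$
has order type $\alpha^*$. Let $b_x:x\to x$ be the copy of $b_\alpha$, and let
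\[c_x=\bigcup\{q_i:i\in x\ \&\ b_x\rest\lh(q_i)\subseteq q_i\},\]
provided that these $q_i$ form a chain. In all other cases let $c_x=\emptyset$.
On the $j_b$ side, at $x=j[\lambda]$, the function $b_x$ sends $j(\gamma)$ to
$j(b(\gamma))$. So there $c_x$ is
$\bigcup\{j_b(q):q\in T,\ q\subseteq b\}$. Consequently it is forced that
\[j[\lambda]\in j_b(Y_p)\quad\mbox{if and only if}\quad p\subseteq b.\]
Thus every $Y_p$ is $F$--positive. If $X$ is $F$--positive, then some $p$ forces
$j[\lambda]\in j_b(X)$, and so $Y_p\subseteq_F X$. This is \ref{system}(i).
\medskip

\noindent{\sc Step 3:} {\em The ultrafilters.}\quad Let $k:\bV[G]\to N$ be the
ultrapower by a normal fine measure on $\cP_\rho(\lambda)$. Put $F'=k(F)$ and
$\langle Y'_r:r\in k(T)\rangle=k(\langle Y_q:q\in T\rangle)$. Since $N$ is closed
under $\lambda$--sequences and $k(\lambda)>\lambda$, every increasing sequence
in $k(T)$ of length $<\lambda^+$ has an upper bound.

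Fix $p\in T$ and list the subsets of $P$ as
$\langle X_\eta:\eta<\lambda^+\rangle$. Using \ref{system}(i) in $N$, choose an
increasing sequence $\langle r_\eta:\eta<\lambda^+\rangle$ in $k(T)$ such that
$r_0=k(p)$ and $Y'_{r_{\eta+1}}$ is included mod $F'$ either in $k(X_\eta)$ or
in its complement. Let
\[d_p=\{X\subseteq P:(\exists\eta<\lambda^+)(Y'_{r_\eta}\subseteq_{F'}k(X))\}.\]
All the $Y'_r$ are $F'$--positive, so $d_p$ is an ultrafilter, and it includes
$F\cup\{Y_p\}$. Given fewer than $\rho$ members of $d_p$, a single $\eta$ works
for all of them. The map $k$ commutes with their intersection and $F'$ is
$k(\rho)$--complete in $N$. Hence $d_p$ is $\rho$--complete.
\end{proof}

In the measurable case we can deny a least function to all uniform quotients
as well.

\begin{theorem}
\label{hered}
If $\lambda=\rho$, then the system in \ref{force} can be chosen so that for
every ultrafilter $D\supseteq F^*$ and every $f\in{}^\lambda\lambda$ the
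quotient $D/f$ is not weakly normal.
\end{theorem}

\begin{proof}
Now $j[\lambda]=\lambda$, so $F$ concentrates on ordinals and we regard it as a
filter on $\lambda$. It is normal: if $f$ is regressive on a positive set,
then some condition forces $j_b(f)(\lambda)$ to be a specific ordinal below
$\lambda$, so $f$ is constant on a positive set. The lifting which selects
$\beta<\lambda$ in Step 1 yields a normal measure $W_\beta$ with $w=\beta$ mod
$W_\beta$.

We make two changes in Step 3. To construct $d_{p\beta}$ we let $k$ be the
ultrapower by $W_\beta$. We also list all functions $f_\eta\in{}^\lambda\lambda$
instead of all sets, and choose $r_{\eta+1}$ so that, mod $F'$, the function
$k(f_\eta)$ is either constant or $\geq\id$ on $Y'_{r_{\eta+1}}$. This is
possible by normality. For characteristic functions it gives the earlier
demand.

\begin{claim}
\label{cl1}
If $d_{p\beta}/f$ contains all clubs, then it equals $d_{p\beta}$ or $W_\beta$.
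\end{claim}

\begin{proof}[Proof of the Claim]
First note that if $E$ is an ultrafilter, $a\geq\id$ mod $E$, and $E/a$ contains
all clubs, then $a=\id$ mod $E$. Indeed, mod $E$ the ordinal $a(\xi)$ is closed
under $a$, and this excludes $\xi<a(\xi)$.

If $k(f)$ was made $\geq\id$, then $f\geq\id$ mod $d_{p\beta}$, and so
$d_{p\beta}/f=d_{p\beta}$. If $k(f)$ was made constant, with value
$[a]_{W_\beta}$, then $d_{p\beta}/f=W_\beta/a$. This ultrafilter is not
principal, so by normality $a\geq\id$ mod $W_\beta$. Hence
$W_\beta/a=W_\beta$.
\end{proof}

For $t\in\Sigma$ let $\Phi_t$ be the finite set
$\{w\}\cup\{\sigma_p:p\mbox{ occurs in }t\}$. Taking a diagonal intersection we
see that
\begin{enumerate}
\item[$(*)$] given uniform ultrafilters $E_\gamma$ (for $\gamma<\lambda$), there
is a club $C$ such that every $E_\gamma$ containing $C$ contains all clubs.
\end{enumerate}

\begin{claim}
\label{cl2}
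If $d_{t,\beta}/f$ contains all clubs, then for some $\varphi\in\Phi_t$ we have
$\beta\leq\varphi(\zeta)<\zeta$ mod $d_{t,\beta}/f$.
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $\lh(t)$; the case $t=\emptyset$ is vacuous. Let $t=sp$ and
$E_\gamma=d_{s,\gamma}/f$. Then
\[B\in d_{t,\beta}/f\quad\mbox{if and only if}\quad
\{\gamma:B\in E_\gamma\}\in d_{p\beta}.\]
Each $E_\gamma$ is $\lambda$--complete, so it is principal or uniform.
\smallskip

\noindent{\sc Case 1:}\quad Mod $d_{p\beta}$, $E_\gamma$ is principal, say at
$a(\gamma)$.\\
Then $d_{t,\beta}/f=d_{p\beta}/a$, which by \ref{cl1} is $d_{p\beta}$ or
$W_\beta$. Take $\varphi=\sigma_p$ or $\varphi=w$ respectively. It is equal to
$\beta$ modulo this uniform ultrafilter.
\smallskip

\noindent{\sc Case 2:}\quad Mod $d_{p\beta}$, $E_\gamma$ is uniform.\\
By $(*)$, mod $d_{p\beta}$ the ultrafilter $E_\gamma$ contains all clubs. Apply
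the inductive hypothesis to these $\gamma$. As $\Phi_s$ is finite, one
$\varphi$ works for $d_{p\beta}$--almost all of them. Since $\gamma\geq\beta$
mod $d_{p\beta}$, this $\varphi$ is as required.
\end{proof}

\begin{claim}
\label{cl3}
For $f\in{}^\lambda\lambda$ and $s\in\Sigma$ there is $t\supseteq s$ such that
either
\begin{enumerate}
\item[$(\alpha)$] for some club $C_s$ we have $f(\xi)\notin C_s$ mod $F_t$, or
\item[$(\beta)$] for some $\varphi_s\in{}^\lambda\lambda$ the function
$\varphi_s\circ f$ is $F_t$--unbounded and $\varphi_s\circ f<_{F_t}f$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
If $f$ is not $F_s$--unbounded, then \ref{basic}(4) gives $(\alpha)$. Otherwise
let $u=sp$ for an arbitrary $p\in T$. By \ref{basic}(3) all the ultrafilters
$d_{u,\beta}/f$ are uniform; let $C$ be given for them by $(*)$. For each
$\beta$, either $C\notin d_{u,\beta}/f$, or some $\varphi\in\Phi_u$ is as in
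\ref{cl2}. One of these finitely many alternatives holds for all $\beta$ in an
$F$--positive set $B$. Choose $q$ with $Y_q\subseteq_F B$ and let $t=uq$.

In the first alternative $B\subseteq\{\xi:f(\xi)\notin C\}^u$. In the others,
for every $\gamma<\lambda$,
\[B\setminus(\gamma+1)\subseteq\{\xi:\gamma<\varphi(f(\xi))<f(\xi)\}^u.\]
By \ref{basic}(2) we get $(\alpha)$ or $(\beta)$ respectively.
\end{proof}

Suppose now that $D\supseteq F^*$ and $W=D/f$ is weakly normal. For each $s$ fix
$t$ and a witness as in \ref{cl3}. Choose $\alpha<\lambda$ such that
$\Sigma_\alpha$ is closed under $s\mapsto t$. Let $C$ be the intersection of the
clubs $C_s$ chosen for $s\in\Sigma_\alpha$, and let
\[L(\zeta)=\zeta\cap\{\varphi_s(\zeta):s\in\Sigma_\alpha\mbox{ and }\varphi_s
\mbox{ was chosen}\}.\]
For each $\gamma<\lambda$, the statement ``$f(\xi)\notin C$ or
$\sup L(f(\xi))>\gamma$'' holds mod $F^\alpha$. Since $C\in W$, the function
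$\zeta\mapsto\sup L(\zeta)$ is $W$--unbounded. By weak normality,
$\sup L(\zeta)=\zeta$ mod $W$.

The sets $S(\xi)=L(f(\xi))$ have size at most $|\Sigma_\alpha|<\lambda$, so
\ref{gap}(2) provides $\alpha'$ and a $D$--unbounded $g$ for them. The function
$m(\zeta)=\min(L(\zeta)\setminus\alpha')$ is defined and regressive mod $W$.
But $g<_D m\circ f$, so $m$ is $W$--unbounded. This contradicts weak normality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (1) combine \ref{force}, \ref{hered} and \ref{gap}(3). For (2) with
$\lambda=\rho^+$ use \ref{force} and \ref{gap}(3). For $\lambda=2^{\aleph_0}$,
recall that a measurable cardinal is consistent with GCH if it is consistent
at all; add $\lambda$ Cohen reals to the model of (1) and use \ref{gap}(4).
Clause (3) is \ref{alephn}.
\end{proof}

\section{Eventually different functions}
Shelah's descending clubs also work when the ultrafilter is replaced by a
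small family of sets. We combine this with a strong colouring to answer the
question of Matet and Shelah.

\begin{definition}
\begin{enumerate}
\item $\gdl$ is the least size of a family dominating in ${}^\lambda\lambda$
modulo bounded sets. $\gdl(\neq^*)$ is the least size of a family
$\cH\subseteq{}^\lambda\lambda$ such that every $h\in{}^\lambda\lambda$ is
eventually different from some member of $\cH$.
\item For unbounded $A\subseteq\lambda$ let
$\nx_A(\xi)=\min(A\setminus(\xi+1))$. Clubs in this section contain $0$, and
for a club $C$ we let $\ell_C(\xi)=\max(C\cap(\xi+1))$.
\end{enumerate}
\end{definition}

We quote the following theorem.
\begin{enumerate}
\item[$(\boxtimes)$] For every successor cardinal $\lambda>\aleph_0$ there is
$c:[\lambda]^2\to\omega$ such that for all unbounded $A,B\subseteq\lambda$ and
$m<\omega$ there are $\xi\in A$ and $\beta\in B$ with $\xi<\beta$ and
$c(\xi,\beta)=m$.
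\end{enumerate}
For $\aleph_1$ this is due to Moore \cite{Mo06}. For all successors of regular
cardinals see Rinot and Todorcevic \cite{RiTo13}. For $\lambda=\mu^+$ with $\mu$
singular it follows from Shelah's
${\rm Pr}_1(\mu^+,\mu^+,{\rm cf}(\mu),{\rm cf}(\mu))$, see
\cite[Chapter II, \S4]{Sh:g}.

\begin{observation}
\label{escape}
Let $\cH\subseteq{}^\lambda\lambda$, $|\cH|<\gdl$, and let $C$ be a club. There
is a club $C'\subseteq C$ such that for each $h\in\cH$, unboundedly many
$\gamma\in C'$ satisfy $h(\gamma)<\nx_{C'}(\gamma)$.
\end{observation}

\begin{proof}
We may assume that each $h\in\cH$ is non-decreasing. Take $g$ such that for
each $h\in\cH$ we have $h(\alpha)\leq g(\alpha)$ for unboundedly many $\alpha$.
Let $C'$ consist of the members of $C$ closed under $g$. For such an $\alpha$
and $\gamma=\ell_{C'}(\alpha)$ we get
$h(\gamma)\leq g(\alpha)<\nx_{C'}(\gamma)$.
\end{proof}

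\begin{lemma}
\label{meet}
Let $\cA$ be a family of fewer than $\gdl$ unbounded subsets of $\lambda$. Call
a set {\em large} if its intersection with every $A\in\cA$ is unbounded.
\begin{enumerate}
\item There are large sets $P_\vare$ (for $\vare<\lambda$) such that each $\xi$
lies in $P_\vare$ for only finitely many $\vare$.
\item If $\lambda$ is a successor cardinal, then there is $e:\lambda\to\omega$
all of whose fibres are large.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad We define decreasing clubs $C_\vare$, starting with $C_0=\lambda$ and
intersecting at limits. Get $C_{\vare+1}\subseteq C_\vare$ from \ref{escape}
applied to the functions $h_A=\nx_A\circ\nx_{C_\vare}$ for $A\in\cA$. Put
\[P_\vare=\{\xi:\ell_{C_{\vare+1}}(\xi)<\ell_{C_\vare}(\xi)\}.\]
If $\gamma\in C_{\vare+1}$ and $\xi=h_A(\gamma)<\nx_{C_{\vare+1}}(\gamma)$, then
$\xi\in A$ and
$\ell_{C_{\vare+1}}(\xi)=\gamma<\nx_{C_\vare}(\gamma)\leq\ell_{C_\vare}(\xi)$. So
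$P_\vare$ is large. For fixed $\xi$ the ordinals $\ell_{C_\vare}(\xi)$ are
non-increasing in $\vare$, so they drop only finitely often.
\medskip

\noindent(2)\quad Let $c$ be as in $(\boxtimes)$. For $A\in\cA$,
$\gamma<\lambda$ and $m<\omega$, every large enough $\beta$ has
$c(\xi,\beta)=m$ for some $\xi\in A\cap[\gamma,\beta)$. Indeed, the exceptional
$\beta$'s cannot form an unbounded set $B$, by $(\boxtimes)$ applied to
$A\setminus\gamma$ and $B$. Let $h_A(\gamma)$ bound the exceptions for all $m$.
Take $C'$ from \ref{escape} for these functions and put
$e(\xi)=c(\xi,\nx_{C'}(\xi))$. Whenever $\gamma\in C'$ and
$h_A(\gamma)<\nx_{C'}(\gamma)$, the function $e$ takes all values on
$A\cap[\gamma,\nx_{C'}(\gamma))$.
\end{proof}

\begin{theorem}
\label{evdiff}
$\gdl(\neq^*)=\gdl$ for every uncountable successor cardinal $\lambda$.
\end{theorem}

\begin{proof}
A dominating family witnesses $\gdl(\neq^*)\leq\gdl$. Now let $\lambda=\mu^+$,
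$\cH\subseteq{}^\lambda\lambda$ and $|\cH|<\gdl$. We find $h$ which agrees with
each $f\in\cH$ on an unbounded set.

Take $g$ such that for each $f\in\cH$ we have $f(\xi)\leq g(\xi)$ for
unboundedly many $\xi$, and fix surjections $b_\xi:\mu\to g(\xi)+1$. For
$f\in\cH$ there is $i_f<\mu$ such that
$A_f=\{\xi:f(\xi)=b_\xi(i_f)\}$ is unbounded. Apply \ref{meet}(1) to the sets
$A_f$, and let $u_\xi$ be the finite set $\{i<\mu:\xi\in P_i\}$. As
$A_f\cap P_{i_f}$ is unbounded, there is $m_f<\omega$ such that
\[B_f=\{\xi\in A_f:i_f\in u_\xi\ \&\ |u_\xi\cap i_f|=m_f\}\]
is unbounded. Apply \ref{meet}(2) to the sets $B_f$ to get $e$. Let
$h(\xi)=b_\xi(i)$ if $i\in u_\xi$ and $|u_\xi\cap i|=e(\xi)$, and let $h(\xi)=0$
if there is no such $i$. Then $h=f$ on the unbounded set
$B_f\cap e^{-1}(\{m_f\})$.
\end{proof}

\section{Open problems}
Our ZFC answer to (Q) covers the cardinals below $\aleph_\omega$, while our
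counterexamples live at or above a weakly inaccessible cardinal. We have not
decided (Q) for the cardinals in between. The first case is the following.

\begin{problem}
Is it consistent that some uniform ultrafilter on $\aleph_{\omega+1}$ is not
regular and has no least function?
\end{problem}

By \ref{stepdown}, such an ultrafilter would not be
$(\aleph_n,\aleph_{\omega+1})$--regular for any $n$. Ultrafilters with this last
property exist in the model of Ben-David and Magidor \cite{BDMa86}.

The ultrafilter of Theorem \ref{main}(1) has no weakly normal quotient on
$\lambda$, but $\lambda$ carries normal measures in that model.

\begin{problem}
Can $\lambda$ carry a non-regular uniform ultrafilter but no weakly normal
ultrafilter at all?
\end{problem}

\begin{problem}
What is the consistency strength of a negative answer to (Q) at a successor
cardinal?
\end{problem}

\end{document}
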